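\documentclass[12pt,a4paper,parskip=half,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\diag}{\operatorname{diag}}
\title{The optimal slope of homological stability for symmetric bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove homological stability of slope $2/3$ in the hyperbolic rank for automorphism groups of arbitrary symmetric bilinear forms over every commutative ring of finite unitary stable rank. This includes all number rings. Over the integers we show that the slope is optimal, so that our range is sharp up to an additive constant.
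\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Grothendieck-Witt theory computes the stable homology of orthogonal groups, and homological stability turns these computations into statements about individual groups. For quadratic forms, stability of slope $1/2$ in the number of hyperbolic planes is due to Charney (\cite{Cha}) over Dedekind domains, and to Mirzaii--van der Kallen (\cite{MvdK}) and Friedrich (\cite{Fri}) over rings of finite unitary stable rank. Better slopes are known for special rings, such as fields other than $\F_2$ (\cite{SpW}). Sierra and Wahl (\cite{SiW}) obtained slope $2/3$ for symplectic groups over rings of finite unitary stable rank. They ask whether the same holds for orthogonal groups, to which their proof does not directly adapt.

If $2$ is not invertible, a symmetric bilinear form need not come from a quadratic form. Stability in this setting was established by Nadig (\cite{Nad}) over principal ideal domains in which every square is congruent modulo $2$ to zero or to the square of a unit. Let $F$ be a metabolic plane, and let $M$ be a metabolic form containing $F$, or more generally a non-zero object of what Nadig calls an $F$-cancellative groupoid. By \cite[Thm. 4.7]{Nad}, the map $H_i(O(M))\to H_i(O(M\oplus F))$ is an isomorphism for
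\begin{equation}\label{old}
i\le \frac{z(M)-3c(M)-6}{2},
\end{equation}
where $z(M)$ is the isotropic rank of $M$ and $c(M)$ is the dimension of its parity. Nadig suggests that the slope might be improved to $2/3$. (The case of number rings is also discussed in \cite{CDH}, with reference to Nadig's thesis, which we have not seen.)

In this paper we prove stability of slope $2/3$, remove the conditions on $M$ and the arithmetic conditions on the ring, and show that the slope cannot be improved. By a \emph{form} we mean a finitely generated $R$-module with a symmetric bilinear form $\lambda$. It is \emph{non-degenerate} if it is projective and $\lambda$ identifies it with its dual. Let $H$ be the hyperbolic plane, and let $e_j,f_j$ be the standard basis of $H^n$. The \emph{genus} $g(M)$ is the largest $n$ such that $H^n$ embeds in $M$. Following \cite{Nad}, the \emph{parity} of $M$ is the subgroup
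\[P(M)=\{\lambda(x,x)\bmod 2\mid x\in M\}\subseteq R/(2).\]

\begin{ass}\label{ass}
$R$ is a non-zero commutative ring, and $s\ge1$ is an integer such that
\begin{enumerate}
\item $R$ has stable rank at most $s$, and
\item every unimodular vector of $H^{s+1}$ is carried by an isometry of $H^{s+1}$ to a vector $x$ with $\lambda(x,e_1)=1$.
\end{enumerate}
\end{ass}

This holds when $s$ is the unitary stable rank of $R$ in the sense of \cite{MvdK}, taken for the ordinary orthogonal groups. In particular, one may take $s=d+2$ if $R$ is noetherian with maximal spectrum of dimension $d$ (see \cite{MvdK} and \cite[Thm. 2.8]{Vas}). For principal ideal domains one may take $s=2$ (Remark \ref{pid}).

\begin{theorem}\label{main}
Let $R$ satisfy Assumption \ref{ass}. Let $M$ be any form, and let $F$ be a non-degenerate form with $P(F)\subseteq P(M)$. For constant coefficients $A$, the map
\[H_i(O(M),A)\to H_i(O(M\oplus F),A)\]
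is an isomorphism for $i\le\frac{2g(M)-2s-4}{3}$. If $F$ is free, it is an epimorphism for $i\le\frac{2g(M)-2s-1}{3}$.
\end{theorem}

The parity condition is automatic if $F=H$, or if $F$ is a summand of $M$. In Nadig's setting we have $s=2$ and $g(M)\ge z(M)-c(M)$ by \cite[Lem. 3.26]{Nad}, so \eqref{old} improves to $i\le (2z(M)-2c(M)-8)/3$. To our knowledge, slope $2/3$ is new even for the split groups $O(H^n)$ over $\Z$. When $2$ is not a zero divisor, the theorem answers the question of Sierra and Wahl for orthogonal groups and constant coefficients.

There is also a twisted version. It covers tensor, symmetric and exterior powers of the standard representation. We do not treat the more general coefficient systems of \cite{RWW} that are allowed in \cite{Nad}.

\begin{theorem}\label{twisted}
Let $R$, $M$ and $F$ be as in Theorem \ref{main}. Let $T$ be a functor from $R$-modules to abelian groups that is polynomial of degree at most $r$ in the sense of Eilenberg and Mac Lane. Then
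\[H_i(O(M),T(M))\to H_i(O(M\oplus F),T(M\oplus F))\]
is an isomorphism for $i\le\frac{2g(M)-2s-r-7}{3}$.
\end{theorem}

Our other main result is that the slope is optimal, both for even and for odd forms.

\begin{theorem}\label{optimal}
Let $R=\Z$, let $B$ be one of the forms $0$, $\diag(1)$, $\diag(1,-1)$, and put $\Gamma_n=O(B\oplus H^n)$. For every $k\ge1$ there is $j\in\{0,2,4,6\}$ with $j\le 2k$ such that
\[H_{2k-j}(\Gamma_{3k-j},\Gamma_{3k-j-1};\F_2)\neq0.\]
\end{theorem}

Thus $H_i(\Gamma_n,\Gamma_{n-1};\F_2)$ vanishes for all $i<\frac23n-2$, and for infinitely many $n$ it is non-zero for some $i\le\frac23n$. We do not determine the best additive constant.

For the odd orthogonal groups $O_{\langle n,n\rangle}(\Z)=O(\diag(1,-1)^n)$ we obtain the following improvement of the range $\frac{n-9}2$ in \cite[Cor. 1.5]{Nad}.

\begin{kor}\label{integers}
The homology of $O_{\langle n,n\rangle}(\Z)$ is stable in degrees at most $\frac{2n-10}{3}$, and there is no linear stable range of slope greater than $2/3$.
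\end{kor}

Let us describe the proofs and their origins. As in \cite{HVW,SiW}, we stabilise by one vector at a time. We let the group act on a complex of unimodular sequences with \emph{arbitrary} mutual inner products, whose connectivity follows from a theorem of van der Kallen. We then use the relative spectral sequence and the conjugation argument from the proofs of Harer's theorem by Ivanov, Boldsen and Randal-Williams (see \cite{Wah}). A naive induction would give slope $1/2$. The new point is that each inductive step involves a choice of sign. If half of the signs are positive and half are negative, the vectors accumulated during the induction span a form with a large isotropic summand, and half of them cost no genus.

The proof of Theorem \ref{optimal} is inspired by Randal-Williams's stability Hopf algebra (\cite{RW}), and especially by work of Wang (\cite{Wan}). She proved that slope $2/3$ is optimal for general linear groups over $\F_2$ and $\Z$ by relating this Hopf algebra to the subalgebra $A(1)$ of the Steenrod algebra. We find the relations of $A(1)$ for orthogonal groups by means of the $E_8$ lattice, and give a direct argument with chain complexes. The connectivity result needed there is an orthogonal analogue of a theorem of van der Kallen and Looijenga (\cite{vdKL}), whose proof we adapt.

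\section{Preliminaries}

\subsection{Combinatorial ingredients}

A \emph{complex of sequences} is a set $X$ of finite sequences of distinct elements of some set, closed under permutations and passage to subsequences. We view it as a semi-simplicial set whose $k$-simplices are the sequences of length $k+1$. It is \emph{$d$-acyclic} if its reduced homology vanishes in degrees at most $d$. For $\rho\in X$, possibly empty, and a set $\Omega$, let $X_\rho|\Omega$ be the complex of sequences $\sigma$ in $\Omega$ with $(\sigma,\rho)\in X$.

\begin{theorem}[{\cite[Thm. 2.6]{vdK}, in the form stated in \cite{MvdK}}]\label{vdk}
Suppose that $R$ has stable rank at most $s$, and let $n<m$. Let $\mathcal U$ be the complex of unimodular sequences in $R^m$, and let $\Omega=R^n\times\{1\}\times\{0\}^{m-n-1}$. Then $\mathcal U_\rho|\Omega$ is $(n-s-1-|\rho|)$-connected for every $\rho\in\mathcal U$, including the empty sequence.
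\end{theorem}

The next statement is a homological form of \cite[Lem. 2.13]{vdK}.

\begin{lem}\label{tail}
If $X_\rho|\Omega$ is $(d-|\rho|)$-acyclic for every $\rho\in X$, including the empty sequence, then $X$ is $d$-acyclic.
\end{lem}
\begin{proof}
Write each sequence as $(\sigma,\rho)$, where $\sigma$ lies in $\Omega$, and $\rho$ is empty or begins with an element outside $\Omega$. Filter the augmented chain complex by $|\rho|$. The graded pieces are sums of augmented chain complexes of the $X_\rho|\Omega$, shifted up by $|\rho|$.
\end{proof}

We also use Quillen's fibre theorem \cite[Thm. 9.1]{Qui}. It says that if $f\colon\mathcal P\to\mathcal Q$ is a map of posets, $\mathcal Q$ is $d$-spherical, and for each $y\in\mathcal Q$ of height $h$ the posets $f^{-1}(\mathcal Q_{\le y})$ and $\mathcal Q_{>y}$ are $h$-spherical and $(d-h-1)$-spherical respectively, then $\mathcal P$ is $d$-spherical.

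\subsection{A conjugation argument}

Let $G$ be a group with a module $A_G$. In the following standard lemma, each subgroup $D$ comes with a $D$-submodule $A_D\subseteq A_G$, and inclusions of subgroups respect these submodules. We suppress them in the notation for chains and homology.

\begin{lem}\label{conj}
Let $D'\subseteq D\subseteq B\cap G'$, where $B$ and $G'$ are subgroups of $G$. Suppose that $t,t'\in G$ satisfy the following:
\begin{enumerate}
\item $t$ centralises $D$ and fixes $A_D$ pointwise, and $tBt^{-1}\subseteq G'$ and $tA_B\subseteq A_{G'}$;
\item $t'$ centralises $D'$ and fixes $A_{D'}$ pointwise, and $t'tt'^{-1}\in G'$.
\end{enumerate}
If $H_{i-1}(D,D')=0$, then $H_i(B,D)\to H_i(G,G')$ is zero.
\end{lem}
\begin{proof}
The action $c_t$ of $t$ on the bar complex $C_*(G)$ is chain homotopic to the identity. On $C_*(D)$ the standard homotopy is, up to sign, the shuffle product with the $1$-cycle $[t]$. Let $z\in C_i(B)$ with $\partial z\in C_{i-1}(D)$. As $c_tz\in C_i(G')$, the class of $z$ in $H_i(G,G')$ is up to sign the image of $[\partial z]\times[t]\in H_i(G)$. By hypothesis $[\partial z]$ comes from some $y\in H_{i-1}(D')$. Acting by $t'$ gives $y\times[t]=y\times[t'tt'^{-1}]$ in $H_i(G)$, and this class comes from $H_i(G')$.
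\end{proof}

\section{Symmetric bilinear forms and associated complexes}

In this section and the next, $R$ satisfies Assumption \ref{ass}, and $N$ is a fixed form.

\begin{rem}\label{pid}
A principal ideal domain satisfies the assumption with $s=2$. Indeed, its stable rank is at most $2$, and $GL_3(R)\subseteq O(H^3)$ moves every vector into $H^2$. We may identify $H^2$ with the $2\times2$ matrices, with the polarisation of the determinant as form. By the Smith normal form, $SL_2(R)\times SL_2(R)$ moves a unimodular matrix to one with an entry $1$.
\end{rem}

For a finite sequence $K$ in $N$, let $G_K\subseteq O(N)$ be its pointwise stabiliser. Let $g(K)$ be the genus of $K^\perp$, and put
\[\Ev(K)=\{x\in K^\perp\mid\lambda(x,x)\in2R\}.\]
This is a submodule of $N$. Both $G_K$ and $g(K)$ depend only on the span of $K$.

\begin{ddd}
A sequence $(w_0,\dots,w_k)$ is \emph{$K$-unimodular} if the map $\Ev(K)\to R^{k+1}$, $x\mapsto(\lambda(x,w_j))_j$, is surjective. Two $K$-unimodular vectors $v,w$ are \emph{parallel over $K$} if $v-w\in K^\perp$ and $\lambda(v,v)=\lambda(w,w)$.
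\end{ddd}

A concatenation $(\sigma,\rho)$ is $K$-unimodular if and only if $\sigma$ is $K$-unimodular and $\rho$ is $(K,\sigma)$-unimodular. The property is preserved by invertible linear substitutions.

If $\lambda(e,e)=\lambda(e,u)=0$ and $\lambda(u,u)=2c$, the Eichler transformation
\[\psi(e,u,c)\colon x\mapsto x+\lambda(x,e)u-\lambda(x,u)e-c\lambda(x,e)e\]
is an isometry with inverse $\psi(e,-u,c)$. It lies in $G_K$ if $e,u\in K^\perp$. We need the following version of Witt's theorem, which is proved by the classical method.

\begin{prop}\label{witt}
\begin{enumerate}
\item If $g(K)\ge s+1$, any two vectors that are parallel over $K$ lie in the same $G_K$-orbit.
\item If $\sigma$ is $K$-unimodular and $g(K)\ge s+|\sigma|$, then $g(K,\sigma)\ge g(K)-|\sigma|$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $H^n\subseteq K^\perp$ with $n=g(K)\ge s+1$, and let $v$ be $K$-unimodular. We claim that $\lambda(\gamma v,e_1)=1$ for some $\gamma\in G_K$.

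Write $N=H^{s+1}\oplus J$, and let $\sum(a_je_j+b_jf_j)$ be the component of $v$ in $H^{s+1}$. Choose $x\in\Ev(K)$ with $\lambda(x,v)=1$, and let $u$ be its component in $J$. Then $u\in\Ev(K)$, say $\lambda(u,u)=2c$, and the $a_j$, the $b_j$ and $\lambda(u,v)$ generate the unit ideal. Let $\mathfrak b$ be the ideal generated by the $b_j$. As $R/\mathfrak b$ has stable rank at most $s$, there are $t_j\in R$ such that the elements $a_j+t_j\lambda(u,v)$ generate the unit ideal modulo $\mathfrak b$. Apply the isometries $\psi(e_j,-t_ju,t_j^2c)$ to $v$ in turn. They preserve the $b_j$. Modulo $\mathfrak b$ they preserve $\lambda(u,v)$ and replace $a_j$ by $a_j+t_j\lambda(u,v)$. The component of $v$ in $H^{s+1}$ is now unimodular, and the claim follows from Assumption \ref{ass}.

For (1), let $v,w$ be parallel. By the claim we may assume that $\lambda(v,e_1)=\lambda(w,e_1)=1$. Put $u=w-v$. Then $\lambda(u,u)=-2\lambda(u,v)$, and $\psi(e_1,u,-\lambda(u,v))\in G_K$ sends $v$ to $w$.

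For (2), by induction we may assume that $\sigma=(v)$, and by the claim that $\lambda(v,e_1)=1$. Then $x\mapsto x-\lambda(x,v)e_1$ embeds the span of the $e_j,f_j$ with $j\ge2$ isometrically in $(K,v)^\perp$.
\end{proof}

\begin{ddd}
Let $v$ be $K$-unimodular, and put $d=\lambda(v,v)$. Let $X(K,v)$ be the complex of $K$-unimodular sequences of vectors parallel to $v$ over $K$. For $a=\pm1$, let $Y^a(K,v)$ be the subcomplex of those $\sigma$ for which $(\sigma,v)\in X(K,v)$ and $\lambda(w,v)=d-a$ for all $w\in\sigma$.
\end{ddd}

No condition is imposed on the inner products between the entries of $\sigma$. If $w$ is a vertex of $Y^a(K,v)$, then $Y^a(K,v)=X((K,v),w)$.

\begin{prop}\label{conn}
The complex $X(K,v)$ is $(g(K,v)-s-1)$-acyclic.
\end{prop}
\begin{proof}
Fix $H^n\subseteq(K,v)^\perp$ with $n=g(K,v)$, and put $\Omega=v+\langle e_1,\dots,e_n\rangle$. Choose $x_0\in\Ev(K)$ orthogonal to $H^n$ with $\lambda(x_0,v)=1$. Then $\Omega$ consists of vertices, and
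\[\Ev(K)=\langle f_1,\dots,f_n,x_0\rangle\oplus E',\qquad E'=\Ev(K,v,e_1,\dots,e_n).\]
For a finite set $S\subseteq E'$, pairing with $f_1,\dots,f_n,x_0$ and the elements of $S$ defines a map $N\to R^{n+1+|S|}$. It sends $\Omega$ bijectively to $R^n\times\{1\}\times\{0\}^{|S|}$. A sequence is $K$-unimodular if and only if its image is unimodular for some $S$, and then the same holds for all larger $S$. So each $X(K,v)_\rho|\Omega$ is a directed union of complexes as in Theorem \ref{vdk}. Now apply Lemma \ref{tail}.
\end{proof}

\begin{lem}\label{neighbour}
Let $\sigma=(w_0,\dots,w_k)\in X(K,v)$ with $g(K,\sigma)\ge1$, and let $a=\pm1$. There is a vector $v'$ with $(\sigma,v')\in X(K,v)$ and $\lambda(w_j,v')=d-a$ for all $j$.
\end{lem}
\begin{proof}
Choose a hyperbolic pair $e,f$ in $(K,\sigma)^\perp$. Choose $x\in\Ev(K)$ orthogonal to $e$ and $f$ such that $\lambda(w_0+x,w_j)=d-a$ for all $j$. We have $\lambda(w_0+x,w_0+x)=d+2c$ for some $c\in R$. Take $v'=w_0+x+e-cf$. It is $(K,\sigma)$-unimodular because $\lambda(v',f)=1$.
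\end{proof}

The following estimate is responsible for the slope $2/3$. Proposition \ref{witt} alone would give $m$ in place of $p$ in its conclusion.

\begin{prop}\label{saving}
Let $p\ge1$ and $m\le2p-2$. Put $a_j=1$ for $j\le p$ and $a_j=-1$ for $j>p$. Let $v$ be $K$-unimodular and put $K_0=K$. For $1\le j\le m$, let $\sigma_j$ be a $k_j$-simplex of $Y^{a_j}(K_{j-1},v)$ with $k_j\ge0$, and put $K_j=(K_{j-1},\sigma_j)$. Let $k=\sum k_j$. If $g(K,v)\ge s+p+k$, then
\[g(K_m,v)\ge g(K,v)-p-k.\]
\end{prop}
\begin{proof}
The sequence $(\sigma_1,\dots,\sigma_m,v)$ is $K$-unimodular of length $m+k+1$. If $m\le p$, the statement follows from Proposition \ref{witt}(2). So assume that $h=m-p$ satisfies $1\le h\le p-2$.

Let $u_j$ be the first vertex of $\sigma_j$, and put $u_{m+1}=v$. All $u_j$ are parallel over $K$, and $\lambda(u_j,u_l)=d-a_j$ for $j<l$. For $1\le j\le h$, put
\[z_j=(u_{j+1}-u_p)+(u_{p+j}-v)\in K^\perp.\]
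The vectors $u_{j+1}-u_p$ have Gram matrix $(1+\delta_{jl})$, the vectors $u_{p+j}-v$ have Gram matrix $(-1-\delta_{jl})$, and these two families are orthogonal. Hence, for $1\le j,l\le h$,
\[\lambda(z_j,z_l)=0,\qquad\lambda(z_j,u_1)=0,\qquad\lambda(z_j,u_{l+1})=\delta_{jl}.\]

Replace $u_{p+j}$ by $z_j$ in our sequence, which is an invertible substitution. We adjoin the resulting vectors to $K$ in four stages.
\begin{enumerate}
\item We adjoin $u_1$. By Proposition \ref{witt}(1), $g(K,u_1)=g(K,v)$.
\item We adjoin $z_1,\dots,z_h$, obtaining a sequence $K'$. By Proposition \ref{witt}(2), the genus drops by at most $h$.
\item We adjoin $u_2,\dots,u_{h+1}$. The $z_j$ lie in the radical of $K'^\perp$, so
\[x\mapsto x-\sum_j\lambda(x,u_{j+1})z_j\]
is a form-preserving map $K'^\perp\to(K',u_2,\dots,u_{h+1})^\perp$. The genus does not drop.
\item We adjoin the remaining $m+k-2h$ vectors, each of which costs at most one.
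\end{enumerate}
The total loss is at most $m+k-h=p+k$.
\end{proof}

\section{Homological stability}

\subsection{Constant coefficients}

We fix constant coefficients and write $h_i(K,v)=H_i(G_K,G_{K,v})$. Note that $h_0(K,v)=0$.

\begin{prop}\label{step}
Let $v$ be $K$-unimodular, let $a=\pm1$, and suppose that $i\ge1$ and $g(K,v)\ge s+i$. If $h_i(K,v)\neq0$, then $Y^a(K,v)$ has a $k$-simplex $\sigma$ with $1\le k\le i-1$ and $h_{i-k}((K,\sigma),v)\ne0$.
\end{prop}
\begin{proof}
Put $n=g(K,v)$, $G=G_K$, $G'=G_{K,v}$, $X=X(K,v)$ and $Y=Y^a(K,v)$. Suppose that no such simplex exists. We show that $h_i(K,v)=0$.

Every vertex of $X$ lies in the orbit $Gv$. So Proposition \ref{witt} gives
\begin{equation}\label{drop}
g(K,\sigma)\ge n-k\qquad\text{for each $k$-simplex $\sigma$ of $X$ with $k\le i$.}
\end{equation}
By Lemma \ref{neighbour}, $Y$ has a vertex $w$, and $g(K,v,w)\ge n-1$. By Proposition \ref{conn}, $X$ is $(i-1)$-acyclic and $Y$ is $(i-2)$-acyclic. Consider the relative equivariant homology of $(G,X)$ and $(G',Y)$, that is, the homology of
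\[C_*(G,C_*X)/C_*(G',C_*Y).\]
By the five lemma, it surjects onto $h_i(K,v)$ in degree $i$. We study the spectral sequence $E^1_{k,j}$ obtained by filtering by the simplicial degree $k$.

\emph{Orbits.} The map $Y_k/G'\to X_k/G$ is surjective for $k\le i$. Indeed, given $\sigma\in X_k$, choose $v'$ by Lemma \ref{neighbour} and \eqref{drop}, and choose $\gamma\in G$ with $\gamma v'=v$. Then $\gamma\sigma\in Y_k$.

The map is injective for $k\le i-1$. Indeed, if $\sigma$ and $\gamma\sigma$ lie in $Y_k$, then $v$ and $\gamma^{-1}v$ are parallel over $(K,\sigma)$. By \eqref{drop} and Proposition \ref{witt}, there is $\delta\in G_{K,\sigma}$ with $\delta v=\gamma^{-1}v$. Then $\gamma\delta\in G'$ carries $\sigma$ to $\gamma\sigma$.

It follows that $E^1_{i,0}=0$. By Shapiro's lemma,
\[E^1_{k,j}=\bigoplus_{[\sigma]\in Y_k/G'}h_j((K,\sigma),v)\qquad\text{for }k\le i-1.\]
So the only term of total degree $i$ that can be non-zero is $E^1_{0,i}$. Consequently the map
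\begin{equation}\label{vertex}
H_i(G_{K,w},G_{K,w,v})\to H_i(G_K,G_{K,v})
\end{equation}
induced by inclusion is surjective.

\emph{The map \eqref{vertex} is zero.} Apply Lemma \ref{neighbour} to $(v,w)$ to obtain an edge $(w,u)$ of $Y$ with $\lambda(w,u)=d-a$. Any difference $x$ of two of the vectors $u,v,w$ lies in $K^\perp$ and satisfies $\lambda(x,x)=2a$. The reflection $y\mapsto y-a\lambda(y,x)x$ lies in $G$, interchanges these two vectors, and fixes the third.

Let $t$ be the reflection in $v-w$, and $t'$ that in $v-u$. Put $B=G_{K,w}$, $D=G_{K,w,v}$ and $D'=G_{K,w,v,u}$. Then $t$ centralises $D$ and conjugates $B$ to $G'$. The element $t'$ centralises $D'$, and it conjugates $t$ to the reflection in $u-w$, which lies in $G'$. Conjugation by $t'$ also gives
\[H_{i-1}(D,D')\cong h_{i-1}((K,w,u),v).\]
This group vanishes by our supposition if $i\ge2$, and trivially if $i=1$. Lemma \ref{conj} finishes the proof.
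\end{proof}

\begin{theorem}\label{onevector}
If $v$ is $K$-unimodular, then $h_i(K,v)=0$ for $i<\frac23(g(K,v)-s)$.
\end{theorem}
\begin{proof}
Put $p=\lfloor i/2\rfloor+1$. The hypothesis says that $g(K,v)\ge s+i+p$. Suppose that $h_i(K,v)\ne0$. We construct simplices $\sigma_1,\sigma_2,\dots$ as in Proposition \ref{saving}, of dimensions $k_j\ge1$, such that
\[h_{i_m}(K_m,v)\neq0,\qquad\text{where }i_m=i-k_1-\dots-k_m.\]
Suppose that $\sigma_1,\dots,\sigma_m$ have been found. Then $i_m\ge1$, so $m\le i-1\le2p-2$. Proposition \ref{saving} gives
\[g(K_m,v)\ge g(K,v)-p-(i-i_m)\ge s+i_m.\]
So Proposition \ref{step}, applied with $a=a_{m+1}$, provides $\sigma_{m+1}$. The construction never stops, which contradicts $m\le i-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First suppose that $F$ has a basis $v_1,\dots,v_l$, with dual basis $v_1^*,\dots,v_l^*\in F$. Take $N=M\oplus F$. Since $P(F)\subseteq P(M)$, there are $m_j\in M$ with $m_j+v_j^*\in\Ev(\emptyset)$. So $(v_1,\dots,v_l)$ is $\emptyset$-unimodular. Each $(v_1,\dots,v_j)^\perp$ contains $M$, and $G_{v_1,\dots,v_l}=O(M)$. Applying Theorem \ref{onevector} $l$ times, we find that
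\[H_i(O(M\oplus F),O(M))=0\qquad\text{for }3i\le2(g(M)-s)-1.\]
This gives both ranges.

In general, choose a module $Q$ such that $F\oplus Q$ is finitely generated and free. Let $F'$ be the sum of $F$ and the hyperbolic form on $Q\oplus Q^*$. Then $F\oplus F'$ is free and has parity $P(F)$. In the sequence
\[O(M)\to O(M\oplus F)\to O(M\oplus F\oplus F')\to O(M\oplus F\oplus F'\oplus F),\]
both composites of two consecutive maps induce isomorphisms in the stated range. Hence so does each map.
\end{proof}

\subsection{Polynomial coefficients}

\begin{proof}[Proof of Theorem \ref{twisted}]
We run the same induction for a family of coefficients. A \emph{marking} of $K$ is a subsequence $\tau$ that is $K^\circ$-unimodular, where $K^\circ$ is the complementary subsequence. Consider the $G_K$-module
\[A(K,\tau)=T\big((K^\circ)^\perp\big)\Big/\sum_{w\in\tau}T\big((K^\circ,w)^\perp\big).\]
Vectors dual to $\tau$ give a decomposition $(K^\circ)^\perp=K^\perp\oplus R^\tau$. By the decomposition of $T$ into cross effects, $A(K,\tau)=0$ for $|\tau|>r$. For the same reason, each $K$-unimodular vector $w$ gives an exact sequence of $G_{K,w}$-modules
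\begin{equation}\label{ses}
0\to A((K,w),\tau)\to A(K,\tau)\to A((K,w),\tau\cup w)\to0.
\end{equation}
These sequences are compatible with adjoining further vectors to $K$. Put
\[h_i(K,\tau,v)=H_i\big(G_K,G_{K,v};A(K,\tau),A((K,v),\tau)\big).\]

We claim the following analogue of Proposition \ref{step}. Suppose that $i\ge0$, $g(K,v)\ge s+i+1$ and $h_i(K,\tau,v)\neq0$. Then there are a $k$-simplex $\sigma$ of $Y^a(K,v)$ and a subsequence $S$ of $\sigma$, with $k\ge1$ or $S\neq\emptyset$, such that
\[h_{i-k}((K,\sigma),\tau\cup S,v)\neq0.\]
Suppose not, and form the spectral sequence with coefficients $A(K,\tau)$ and $A((K,v),\tau)$. The stronger bound on the genus gives a bijection on orbits for all $k\le i$. By \eqref{ses}, the coefficients in the summand of $E^1_{k,j}$ belonging to $\sigma$ are filtered, with quotients giving the groups $h_j((K,\sigma),\tau\cup S,v)$ for $S\subseteq\sigma$. Hence $E^1_{k,i-k}=0$ for $k\ge1$, and $E^1_{0,i}$ is a quotient of $h_i((K,w),\tau,v)$.

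It remains to see that $h_i((K,w),\tau,v)\to h_i(K,\tau,v)$ is zero. This follows from Lemma \ref{conj} as before. Indeed, $t$ acts trivially on $(K^\circ,w,v)^\perp$, the reflection $t'$ acts trivially on $(K^\circ,w,v,u)^\perp$, and $h_{i-1}((K,w,u),\tau,v)=0$. This proves the claim.

Now suppose that $3i\le2(g(K,v)-s)-r-4$, and put $p=\lceil(i+r)/2\rceil+1$. Then $g(K,v)\ge s+i+1+p$. If $h_i(K,\emptyset,v)\neq0$, iterate the claim as in the proof of Theorem \ref{onevector}. Each step lowers the homological degree or enlarges the marking, so after $m$ steps we have $m\le i+r\le2p-2$. Proposition \ref{saving} then shows that another step is possible. This contradiction gives $h_i(K,\emptyset,v)=0$. The theorem follows from this exactly as Theorem \ref{main} follows from Theorem \ref{onevector}.
\end{proof}

\section{Optimality of the slope}

In this section all chain complexes have coefficients in $\F_2$. We work with quadratic spaces $(V,q)$ over $\F_2$. A space is \emph{hyperbolic} of genus $n$ if it is a sum of $n$ hyperbolic planes. By Witt's theorem, the orthogonal complement of a hyperbolic subspace of a hyperbolic space is hyperbolic.

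\subsection{The Koszul complex}

A \emph{frame} of a hyperbolic space $V$ of genus $n$ is an ordered orthogonal decomposition $(L_1,\dots,L_n)$ into hyperbolic planes. For $1\le j<n$, let $d_j$ be the linear map on formal sums of frames that replaces the two entries $L_j,L_{j+1}$ by the single entry $L_j+L_{j+1}$. Put
\[\St(V)=\bigcap_j\ker d_j,\qquad \St(0)=\F_2.\]
Cutting frames after the $m$-th plane gives an inclusion
\begin{equation}\label{cut}
\St(V)\subseteq\bigoplus_{U\subseteq V,\ g(U)=m}\St(U)\otimes\St(U^\perp).
\end{equation}
Summing over all shuffles gives a product $\St(U)\otimes\St(U')\to\St(U\oplus U')$. Indeed, when $d_j$ merges a plane of $U$ with a plane of $U'$, the terms cancel in pairs.

The \emph{Koszul complex} $\mathcal K(V)$ is $\bigoplus_{U\subseteq V}\St(U)$, where $U$ runs over the hyperbolic subspaces. It is graded by $g(U)$, and its differential deletes the last plane of a frame.

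\begin{prop}\label{koszul}
If $V\ne0$, then $\mathcal K(V)$ is acyclic.
\end{prop}
\begin{proof}
We allow radicals, as in \cite{vdKL}. Say that $L$ has genus $n$ if it is the sum of a hyperbolic space of genus $n$ and a space on which $q$ vanishes. Let $C(L)$ be the complex spanned in degree $m\ge0$ by the chains $0=U_0<U_1<\dots<U_m$ of hyperbolic subspaces. Its differential is the sum of the deletions of $U_1,\dots,U_m$. For hyperbolic $V$, let $C^\circ(V)\subseteq C(V)$ be spanned by the chains not ending in $V$, and put $\overline C(V)=C(V)/C^\circ(V)$. Complete chains correspond to frames, so $H_n\overline C(V)=\St(V)$ if $V$ has genus $n$. If $V\neq0$, then $C(V)$ is acyclic, since the poset has a maximum. We prove by induction on $n$:
\begin{enumerate}
\item[(a)] if $V$ is hyperbolic of genus $n$, then $\overline C(V)$ has homology only in degree $n$;
\item[(b)] if $L$ has genus $n$, then $C(L)$ has homology only in degree $n$.
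\end{enumerate}
Given (a), filtering $C(V)$ by $g(U_m)$ shows that $H_*\mathcal K(V)=H_*C(V)=0$, as required. Both statements are trivial for $n=0$, so let $n\geq1$.

Consider the simplicial complex of sets $\sigma$ of pairwise orthogonal singular vectors of $L$ that are linearly independent modulo the radical. Let $I(L)$ be its augmented chain complex, graded by $|\sigma|$. Then $I(L)$ has homology only in degree $n$. To see this, apply Quillen's fibre theorem to the span map to the poset of non-zero totally singular subspaces of $L/\mathrm{rad}(L)$. This poset and its upper links are (weak) spherical buildings, and the fibres are matroid complexes, so all of them are spherical.

Let $D(L)$ be the total complex of the double complex spanned by the pairs
\[(\sigma;U_1<\dots<U_m)\qquad\text{with }\sigma\perp U_m.\]
Let $D^\circ(L)$ be the subcomplex where $g(U_m)<n$. There are two filtrations:
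\begin{itemize}
\item Filtering by $g(U_m)$ gives the graded pieces $I(U^\perp)\otimes\overline C(U)$. Such a piece has homology only in degree $n$, provided that (a) is known for $U$.
\item Filtering by $|\sigma|$ gives the subcomplex $C(L)$, and the graded pieces $C(\sigma^\perp)$ shifted by $|\sigma|\ge1$. Since $\sigma^\perp$ has genus $n-|\sigma|$, the latter pieces have homology only in degree $n$, by induction.
\end{itemize}
For hyperbolic $V$, both $D^\circ(V)$ and $D^\circ(V)/C^\circ(V)$ therefore have homology only in degree $n$. So $C^\circ(V)$ has homology only in its top degree $n-1$, and (a) follows.

Now $D(L)$ and $D(L)/C(L)$ have homology only in their top degree $n$. For (b), it remains to show that $H_nD(L)\to H_n(D(L)/C(L))$ is surjective. It suffices to extend each cycle $c\in C_{n-|\sigma|}(\sigma^\perp)$ to a cycle of $D(L)$ with leading term $(\sigma;c)$.

Choose pairwise orthogonal hyperbolic planes $P_v\ni v$ for $v\in\sigma$, and put $P_S=\sum_{v\in S}P_v$ for $S\subseteq\sigma$. Let $U\subseteq\sigma^\perp$ be hyperbolic. Orthogonal projection to $P_S^\perp$ changes the vectors of $U$ by combinations of elements of $S$, so it preserves $q$ on $U$. Hence $U+P_S$ is hyperbolic of genus $g(U)+|S|$, and it is orthogonal to $\sigma\setminus S$.

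Let $\eta_S(U_1<\dots<U_m)$ be the sum of the maximal chains in the poset
\[\{U_j+P_{S'}\mid 0\le j\le m,\ S'\subseteq S\}\cong\{0,\dots,m\}\times2^S.\]
The boundary formula for shuffles gives $\partial\eta_S=\eta_S\partial+\sum_{v\in S}\eta_{S\setminus v}$. Therefore $\sum_{S\subseteq\sigma}(\sigma\setminus S;\eta_Sc)$ is the required cycle.
\end{proof}

\subsection{The relations of $A(1)$}

A hyperbolic plane $L$ contains exactly one non-singular vector $r_L$. A plane is \emph{elliptic} if all its non-zero vectors are non-singular. A hyperbolic space $U$ of genus $2$ has six non-singular vectors, and they are the non-zero vectors of two orthogonal elliptic planes. Two of these vectors lie in different elliptic planes exactly when they are distinct and orthogonal.

For each such $U$, choose one of the two planes and call it $E(U)$. For a frame $(L,L')$ of $U$, let $E(L,L')$ be the elliptic plane containing $r_L$. Define $\chi(L,L')\in\F_2$ to be $0$ if $E(L,L')=E(U)$, and $1$ otherwise. Then
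\begin{equation}\label{anti}
\chi(L,L')+\chi(L',L)=1.
\end{equation}
Call a function on frames \emph{negligible} if it is a sum of functions each of which factors through some $d_j$. Negligible functions vanish on $\St(V)$.

\begin{lem}\label{e8}
If $V$ has genus $4$, the function $\chi(L_1,L_2)\chi(L_3,L_4)+\chi(L_2,L_3)$ is negligible.
\end{lem}
\begin{proof}
Identify $V$ with $\Lambda/2\Lambda$, where $\Lambda$ is the $E_8$ lattice and $q(x)=x\cdot x/2$. The non-singular vectors correspond bijectively to the pairs $\pm\rho$ of roots, and $O(\Lambda)\to O(V)$ is surjective \cite[Ch. VI, \S4, Ex. 1]{Bou}. Each elliptic plane $E$ therefore lifts to a unique root lattice $A_E$ of type $A_2$, and orthogonal planes lift to orthogonal lattices. A \emph{glue vector} of $E$ is one of the two generators of $A_E^*/A_E\cong\Z/3$.

Four pairwise orthogonal elliptic planes give a code
\[\Lambda\Big/\bigoplus A_E\subseteq\bigoplus A_E^*/A_E\cong\F_3^4.\]
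It has dimension $2$ and is self-orthogonal for the standard inner product, so its non-zero words have weight $3$. For each of the four planes $E$, there is up to sign a unique non-zero word vanishing at $E$. Let $\gamma,\gamma'$ be glue vectors of two of the other planes. Put $\varepsilon(\gamma,\gamma';E)=0$ if this word has the coordinates $\pm(\gamma,\gamma')$ at those planes, and $\varepsilon(\gamma,\gamma';E)=1$ otherwise. Let $E'$ be the remaining plane, and $\gamma''$ one of its glue vectors. Then
\begin{align}
\varepsilon(\gamma,\gamma';E)+\varepsilon(\gamma,\gamma';E')&=1,\label{eps1}\\
\varepsilon(\gamma,\gamma';E)+\varepsilon(\gamma,\gamma'';E)&=\varepsilon(\gamma',\gamma'';E).\label{eps2}
\end{align}
The first identity expresses the orthogonality of the words vanishing at $E$ and at $E'$. The second is immediate from the definition.

For each hyperbolic plane $L\subseteq V$, choose a root $\rho_L$ lifting $r_L$, and a non-zero singular vector $e_L\in L$. Let $L'$ be a hyperbolic plane orthogonal to $L$. The orthogonal projection of $e_L$ to $E(L,L')$ pairs non-trivially with $r_L$, so it lifts to a unique root $\rho'$ with $\rho'\cdot\rho_L=-1$. Then
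\[\gamma(L,L')=(\rho_L-\rho')/3\]
is a glue vector of $E(L,L')$. Changing $\rho_L$ negates both roots, and changing $e_L$ replaces $\rho'$ by $-\rho_L-\rho'$. Either change negates $\gamma(L,L')$ for all $L'$ at once.

For a frame $(L_1,\dots,L_4)$, put
\begin{align*}
\alpha&=\varepsilon\big(\gamma(L_1,L_2),\gamma(L_4,L_3);E(L_2,L_1)\big),\\
\beta&=\varepsilon\big(\gamma(L_1,L_4),\gamma(L_4,L_1);E(L_2,L_3)\big).
\end{align*}
Here $\alpha$ uses the four elliptic planes of $L_1+L_2$ and $L_3+L_4$, and $\beta$ uses those of $L_1+L_4$ and $L_2+L_3$. The sum $\alpha+\beta$ is independent of the choices, so it is invariant under $O(\Lambda)$. This group acts transitively on frames. Hence $\alpha+\beta$ is constant, and in particular negligible.

By \eqref{eps1},
\[\beta+\chi(L_2,L_3)=\varepsilon\big(\gamma(L_1,L_4),\gamma(L_4,L_1);E(L_2+L_3)\big).\]
The right-hand side depends only on $(L_1,L_2+L_3,L_4)$, so it is negligible.

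It remains to compare $\alpha$ with $ab$, where $a=\chi(L_1,L_2)$ and $b=\chi(L_3,L_4)$. Let $E_0=E(U)$ and $E_1$ be the elliptic planes of $U=L_1+L_2$. Let $E'_0=E(U')$ and $E'_1$ be those of $U'=L_3+L_4$. Choose glue vectors $\delta_0,\delta_1,\delta_0',\delta_1'$ of these planes, depending only on $(U,U')$. With indices in $\F_2$, we have
\[\alpha=\varepsilon(\delta_a,\delta'_{b+1};E_{a+1})+[\gamma(L_1,L_2)\ne\delta_a]+[\gamma(L_4,L_3)\neq\delta'_{b+1}],\]
where a bracket is $1$ if the statement holds and $0$ otherwise. The last two terms are negligible. For fixed $(U,U')$, the first term is a function of $(a,b)\in\F_2^2$. By \eqref{eps2} and \eqref{eps1}, the sum of its four values is
\[\varepsilon(\delta'_0,\delta_1';E_1)+\varepsilon(\delta_0',\delta_1';E_0)=1.\]
So it equals $ab+c_1a+c_2b+c_3$, with coefficients depending only on $(U,U')$. Thus $\alpha+ab$ is negligible, and the lemma follows.
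\end{proof}

By \eqref{cut}, the isometry-invariant linear functionals on the spaces $\St(V)$ form an associative algebra graded by genus. To evaluate a product, one applies the first factor to the initial planes of a frame and the second factor to the rest. Let $x$ be the functional of genus $1$ given by the constant function $1$, and let $y$ be the functional of genus $2$ given by $\chi$. Changing $E(U)$ alters $\chi$ by a negligible function, so $y$ is invariant. We have $x^2=0$, and Lemma \ref{e8} says that $y^2=xyx$. These are the defining relations of $A(1)$. Hence $Q=yx+xy$ satisfies
\begin{equation}\label{Q2}
Q^2=y(xyx)+yx^2y+xy^2x+(xyx)y=y^3+0+0+y^3=0.
\end{equation}
Explicitly, $Q(L_1,L_2,L_3)=\chi(L_1,L_2)+\chi(L_2,L_3)$. By \eqref{anti}, we also have
\begin{equation}\label{prim}
Q(L,L',L'')+Q(L',L,L'')+Q(L',L'',L)=0.
\end{equation}

\subsection{A detecting complex}

For hyperbolic $V$, put
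\[Z(V)=\bigoplus_{(U,U')}\St(U'),\]
where $(U,U')$ runs over the pairs of orthogonal hyperbolic subspaces of $V$ with $3\mid g(U)$. This summand is placed in degree $\frac23g(U)+g(U')$, and we write $[U;c]$ for its elements. The differential is the restriction of the linear map
\begin{multline*}
\partial[U;L_1,\dots,L_m]=[U;L_1,\dots,L_{m-1}]\\
+Q(L_1,L_2,L_3)\,[U+L_1+L_2+L_3;L_4,\dots,L_m].
\end{multline*}
The first term is omitted if $m=0$, and the second if $m<3$. By \eqref{cut}, this is well defined and natural for isometric embeddings. The two terms commute, and they square to zero by $x^2=0$ and \eqref{Q2}. So $\partial^2=0$.

The shuffle product gives maps
\[Z(V)\otimes Z(V')\to Z(V\oplus V'),\qquad[U;c]\cdot[U';c']=[U+U';c\cdot c'].\]
They satisfy the Leibniz rule. For the first term of $\partial$ this is clear. For the second, the shuffles whose first three planes do not all come from the same factor cancel by \eqref{prim}.

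Suppose that $g(V)=3k$, and put $\omega_V=[V;1]\in Z_{2k}(V)$. Filtering $Z(V)$ by $g(U)$ gives the graded pieces $\mathcal K(U^\perp)$. By Proposition \ref{koszul},
\begin{equation}\label{detect}
\text{the inclusion }\F_2\,\omega_V\to Z(V)\text{ is an $O(V)$-equivariant quasi-isomorphism.}
\end{equation}
Clearly $\omega_V\cdot\omega_{V'}=\omega_{V\oplus V'}$.

We now return to the integers. Let $N_n=B\oplus H^n$, with $B$ as in Theorem \ref{optimal}. The sublattice $\Ev$ of vectors of even norm carries the quadratic form $\lambda(x,x)/2$. Let $V_n$ be the quotient of $\Ev/2\Ev$ by its radical. For each of our three forms $B$, the even vectors of $B$ have norm divisible by $4$ and even mutual inner products. So $V_n$ is a quadratic space, identified with $H^n\otimes\F_2$, and $\Gamma_n$ acts on it.

For an integral form $N$, let $W(N)$ be the complex spanned in degree $p\ge0$ by the sequences $(P_1,\dots,P_p)$ of pairwise orthogonal embeddings $H\to N$. Its differential is the sum of all deletions. Write $\overline P\subseteq V_n$ for the plane obtained by reducing $P$. Each $[0;\overline P]$ has boundary $[0;1]$, so by the Leibniz rule
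\[\varphi\colon W(N_n)\to Z(V_n),\qquad(P_1,\dots,P_p)\mapsto[0;\overline P_1]\cdots[0;\overline P_p]\]
is a $\Gamma_n$-equivariant chain map. It takes concatenation to the product.

\begin{lem}\label{pentagon}
There is a cycle $\xi\in W_2(H^3)$ such that $\varphi(\xi)$ is homologous to $\omega_{V_3}$.
\end{lem}
\begin{proof}
Consider the following hyperbolic pairs, indexed by $\Z/5$:
\begin{gather*}
P_1=(e_3,f_3),\quad P_2=(e_1,f_1-f_2),\quad P_3=(e_1+e_2+e_3,f_3),\\
P_4=(e_1,f_1-f_3),\quad P_5=(e_2,f_2).
\end{gather*}
Consecutive pairs are orthogonal, so $\xi=\sum_j(P_j,P_{j+1})$ is a cycle. Put $L_j=\overline P_j$ and $L_j'=(L_j+L_{j+1})^\perp$. The element
\[c=\sum_j\big((L_j,L_{j+1},L_j')+(L_{j+1},L_j,L_j')\big)\]
is killed by $d_1$ and $d_2$, so it lies in $\St(V_3)$. We have $\partial[0;c]=\varphi(\xi)+Q(c)\,\omega_{V_3}$. By \eqref{anti},
\[Q(c)=5+\sum_j\big(\chi(L_{j+1},L_j')+\chi(L_{j-1},L_{j-1}')\big).\]
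The $j$-th summand compares two frames of $L_j^\perp$. It equals $1$ exactly when $r_{L_{j-1}}$ and $r_{L_{j+1}}$ are distinct and orthogonal. The vectors $r_{L_1},\dots,r_{L_5}$ are
\[e_3+f_3,\quad e_1+f_1+f_2,\quad e_1+e_2+e_3+f_3,\quad e_1+f_1+f_3,\quad e_2+f_2.\]
They are distinct. Of the index pairs $(1,3),(2,4),(3,5),(4,1),(5,2)$, exactly the first two give orthogonal vectors. So $Q(c)=5+2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Put $n=3k$. Placing a copy of $\xi$ in each summand of $(H^3)^k\subseteq N_n$ and concatenating gives a cycle $\xi^k\in W_{2k}(N_n)$. By Lemma \ref{pentagon}, $\varphi(\xi^k)$ is homologous to $\omega_{V_n}$. By \eqref{detect}, the class of $\omega_{V_n}$ is non-zero in the hyperhomology group
\[H_{2k}(\Gamma_n,Z(V_n))\cong H_0(\Gamma_n,\F_2).\]
Therefore $H_{2k}(\Gamma_n,W(N_n))\neq0$.

The orthogonal complement of an embedded $H^p$ in $N_n$ is unimodular, with the rank, signature and parity of $N_{n-p}$. It is indefinite or has rank at most one, so it is isometric to $N_{n-p}$ by the classification of such forms \cite[Ch. V]{Ser}. Hence $W_p(N_n)=\F_2[\Gamma_n/\Gamma_{n-p}]$ for $p\le n$. We obtain a spectral sequence
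\[E^1_{p,q}=H_q(\Gamma_{n-p},\F_2)\Longrightarrow H_{p+q}(\Gamma_n,W(N_n)).\]
The $p$ face maps differ by permutations of hyperbolic planes, and these permutations centralise $\Gamma_{n-p}$. So $d^1\colon E^1_{p,q}\to E^1_{p-1,q}$ is the stabilisation map for odd $p$, and zero for even $p$.

Some $E^2_{p,q}$ with $p+q=2k$ is non-zero. If $p$ is even, this term is the cokernel of $H_q(\Gamma_{n-p-1})\to H_q(\Gamma_{n-p})$, and we put $j=p$. If $p$ is odd, it is the kernel of $H_q(\Gamma_{n-p})\to H_q(\Gamma_{n-p+1})$, and we put $j=p-1$. In both cases $j$ is even, $0\le j\le2k$, and
\[H_{2k-j}(\Gamma_{3k-j},\Gamma_{3k-j-1};\F_2)\neq0.\]
Theorem \ref{main} with $s=2$ now forces $2k-j\ge\frac23(3k-j-3)$, that is, $j\le6$.
\end{proof}

\section{Applications}

Let $R$ satisfy Assumption \ref{ass}. Recall that a non-degenerate form $M$ is \emph{cofinal} if every non-degenerate form is a summand of some $M^n$. In that case the stable homology of the groups $O(M^n)$ is that of the base point component of the symmetric Grothendieck-Witt space of $R$.

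\begin{lem}\label{metabolic}
Let $F$ be a metabolic form with a free Lagrangian of rank $m$, and let $M$ be a form with $P(F)\subseteq P(M)$. Then $M\oplus F\cong M\oplus H^m$.
\end{lem}
\begin{proof}
Let $x_1,\dots,x_m$ be a basis of the Lagrangian $L$, and choose $y_j\in F$ with $\lambda(x_l,y_j)=\delta_{jl}$. After adding vectors of $M$, we may assume that $\lambda(y_j,y_j)\in2R$. After subtracting suitable elements of $L$, we may assume that $\lambda(y_j,y_l)=0$ for all $j,l$. The $x_j$ and $y_j$ now span a copy of $H^m$ in $M\oplus F$, whose complement is isometric to $L^\perp/L\cong M$.
\end{proof}

\begin{kor}\label{cofinal}
Let $M$ be a non-degenerate form. For constant coefficients $A$, the map $H_i(O(M^n),A)\to H_i(O(M^{n+1}),A)$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $H$ is a summand of $M^k$, and $i\le\frac{2\lfloor n/k\rfloor-2s-4}{3}$;
\item $M$ is metabolic with a free Lagrangian of rank $m$, and $i\le\frac{2m(n-1)-2s-4}{3}$.
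\end{enumerate}
In particular, every cofinal form satisfies homological stability.
\end{kor}
\begin{proof}
Apply Theorem \ref{main}. In the first case $g(M^n)\ge\lfloor n/k\rfloor$. In the second, $M^n\cong M\oplus H^{m(n-1)}$ by Lemma \ref{metabolic}.
\end{proof}

Every number ring satisfies Assumption \ref{ass} with $s=3$, and has a cofinal form by \cite[Prop. 5.3]{Nad}. So the corollary applies to all number rings, whatever the class number and the splitting behaviour of $2$.

Over the Gaussian integers, $\diag(1,1)$ and $\diag(i,i)$ are metabolic. Lemma \ref{metabolic} then shows that the cofinal form $M=\diag(1,i)$ has $g(M^n)\ge n-2$. The homology of $O(M^n)$ is thus stable in degrees at most $\frac{2n-12}3$, compared with $\frac{n-12}2$ in \cite[Cor. 5.9]{Nad}. Theorem \ref{main} also gives stability for $O(M'\oplus F^n)$ with any metabolic plane $F$ and an arbitrary offset form $M'$. For $\Z[i]$ this was left open in \cite[Sec. 5]{Nad}.

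\begin{proof}[Proof of Corollary \ref{integers}]
Put $B=\diag(1,-1)$. The range is Corollary \ref{cofinal}(2) with $m=1$ and $s=2$.

For the second assertion, we compare the two stabilisations as in \cite[Cor. 4.9]{Nad}. An isometry $B\oplus B\cong B\oplus H$ identifies $O(B^{n+1})$ with $O(B^n\oplus H)$, compatibly with the inclusions of $O(B^{n-1})$. So if $H_i(O(B^{n-1}))\to H_i(O(B^n))$ is surjective, the stabilisations by $B$ and by $H$ agree on $H_i(O(B^n))$. We also have $B^n\cong B\oplus H^{n-1}$. A stable range of slope greater than $2/3$ for stabilisation by $B$ would therefore give one for the groups $\Gamma_n$. By the universal coefficient theorem, this contradicts Theorem \ref{optimal}.
\end{proof}

In particular, the calculation of the stable mod $2$ cohomology by Hebestreit and Steimle (\cite[Thm. 8.1.9]{HS}, as used in \cite[Cor. 1.5]{Nad}) gives a map
\[\F_2[v_j,w_j,a_j\mid j\ge1]\to H^*(O_{\langle n,n\rangle}(\Z),\F_2),\qquad|v_j|=|w_j|=j,\quad|a_j|=2j-1,\]
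that is an isomorphism in degrees at most $\frac{2n-10}3$.

\end{document}
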